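\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mprop}[mthm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{The continuum limit of deterministic charged particles in 2D\\ with annihilation, for almost every load}
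\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study point charges of both signs in the plane that are driven by their Coulomb forces and by an applied load, and that annihilate when they collide. The dynamics is deterministic, and neither the force nor the collision rule is regularized. It models screw dislocations and vortices at zero temperature.

We prove two results for deterministic, weakly separated initial data and for almost every continuous load, in the sense of prevalence. First, on any given time interval and for all large particle numbers, every collision is binary and the dynamics has a unique solution. Secondly, the two empirical measures converge to the solution of a drift system with Langevin's recombination term $4\pi\rho^+\rho^-$. In contrast to the one-dimensional case, the limit is not a closed equation for the net charge. An example shows that some loads must be excluded. The proof combines a Burgers-type differential inequality, which keeps equal charges apart, with an averaging argument that reaches down to the capture distance of a single pair.
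\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about $n$ point charges in the plane that move according to
\begin{equation}\label{Pn}\tag{$P_n$}
\left\{\begin{aligned}
&\frac{dx_i}{dt}=b_iF(t,x_i)+\frac1n\sum_{j\ne i}b_ib_jK(x_i-x_j),\qquad K(x):=\frac{x}{|x|^2},\\
&\text{opposite charges annihilate when they meet.}
\end{aligned}\right.
\end{equation}
Here $x_i\in\R^2$ and $b_i\in\{-1,0,1\}$. The applied field $F$ is called the \emph{load}. At an annihilation both charges are reset to $0$, and such \emph{neutral} particles play no further role.

For $F=0$ and particles on a line, \eqref{Pn} is the system of van Meurs, Peletier and Po\v z\'ar~\cite{vMPP}. They proved that it is well posed and identified its limit as $n\to\infty$, and they posed both questions in two dimensions as a future goal. Three features make the plane different.
\begin{itemize}
\item \emph{No ordering.} Opposite charges can pass each other, and the Hamilton--Jacobi formulation of \cite{vMPP} is lost.
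\item \emph{Multiple collisions.} Any even number of particles can collide at once, and some collisions have no natural continuation; see the discussion in \cite{vMT}.
\item \emph{Kinetic scaling.} In a field of order one, a pair is captured only if it comes within distance $O(1/n)$. This is far below the typical spacing $n^{-1/2}$, and the mean free path is of order one. The annihilation rate therefore depends on the positions at scale $1/n$, as the collision rate does in the Boltzmann--Grad limit.
\end{itemize}
We answer both questions, for large $n$ and weakly separated initial data, for almost every load.

\subsection{Motivation}

System \eqref{Pn} describes straight screw dislocations under an applied stress, and its limit is a test case for the derivation of plasticity from dislocation dynamics. It also governs Ginzburg--Landau vortices between collisions \cite{SBO}. Two continuum models are commonly associated with it. The Groma--Balogh equations \cite{GB} transport the densities $\rho^\pm$ of the two signs and conserve both. The Chapman--Rubinstein--Schatzman--E equation \cite{CRS,E,AMS},
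\begin{equation}\label{CRSE}
\partial_t\kappa+\dv\big(|\kappa|\,(F+K*\kappa)\big)=0,
\end{equation}
lets opposite charges cancel instantly. It is the direct analogue of the limit in \cite{vMPP}.

The known limit theorems each leave out at least one feature of \eqref{Pn}. The results of \cite{vMPP,vM} are one-dimensional, and the modulated energy method \cite{Due,Ser} treats a single sign. The Groma--Balogh equations are derived in \cite{GvMPS} for regularized forces without annihilation. In \cite{vMPS} the forces are singular and of both signs, but every particle carries an independent Brownian motion and none is removed. For that stochastic system with removal, van Meurs and Tardy \cite{vMT} prove well-posedness at fixed $n$ and leave the limit open. Nguyen and Serfaty \cite{NS} treat deterministic planar systems of identical particles with a general force of Coulomb strength, through collisions, again without removal. We know of no published limit theorem for \eqref{Pn} itself.

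\subsection{Initial data and loads}

We describe a configuration by the measures
\[
\mu_n^\pm:=\frac1n\sum_{i:\,b_i=\pm1}\delta_{x_i},\qquad \kappa_n:=\mu_n^+-\mu_n^- .
\]
It is called \emph{$(\gamma,M_0)$-separated} if
\begin{enumerate}[(S1)]
\item $(\mu_n^++\mu_n^-)(B_r(y))\le \frac2n+n^{-\gamma}r+M_0r^2$ for every open disc $B_r(y)$, and
\item at most $n^{1-\gamma}$ charged particles have another charged particle at distance less than $n^{\gamma-1}$.
\end{enumerate}
Both conditions become weaker as $\gamma$ decreases. With $\|\cdot\|_{BL}$ the dual bounded-Lipschitz norm, our assumption on the initial data is the following.
\begin{enumerate}
\item[(A)] The functions $\rho_\circ^\pm\ge0$ are Lipschitz and compactly supported. There are $\gamma,M_0>0$ such that, for all large $n$, the initial configuration lies in a fixed disc, is $(\gamma,M_0)$-separated, and satisfies $\|\mu_n^\pm(0)-\rho_\circ^\pm\|_{BL}\le n^{-\gamma}$.
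\end{enumerate}
Configurations with mutual distances at least $cn^{-1/2}$ are separated. Independent samples satisfy (A) almost surely (Remark~\ref{r:iid}).

Fix $T>0$. Loads are taken from $\cX:=C([0,T];C_b^2(\R^2;\R^2))$, where $C_b^2$ requires bounded derivatives up to order two. To give a meaning to `almost every' we use the series
\begin{equation}\label{xi}
\xi(t,x):=\e\sum_{k\ge1}\sum_{l\ge0}\frac{\psi(2^kt-l)}{k^2}\Big(g_{k,l}+\sum_{j\ge1}\sum_{q\in\Z^2}2^{-3j}e^{-2^{-j}|q|}\,\Xi(2^jx-q)\,g_{k,l,j,q}\Big).
\end{equation}
Here $0\le\psi\in C_c^\infty(0,1)$ has integral one, and $\Xi\in C_c^\infty((-1,2)^2;\R^{2\times2})$ equals the identity on $[0,1]^2$. The coefficients $g\in\R^2$, which we call \emph{pulses}, are independent. Their common density is the standard radial mollifier $\eta$, which is positive exactly on $B_1(0)$. The series converges in $\cX$, and $\|\xi\|_\cX\le C\e$ for all values of the pulses.

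A statement holds \emph{for almost every load} if, for every $F_0\in\cX$ and every $\e>0$, it holds for $F=F_0+\xi$ with probability one. This is the defining property of prevalence \cite{HSY}. The load is chosen once; it is the same for all particles and for all $n$. If $\Xi(y)g=\nabla(\chi(y)\,g\cdot y)$ for a cut-off $\chi$, then $\xi$ is a gradient. The results thus also hold within the class of potential loads, for which \eqref{Pn} is a gradient flow.

\subsection{Well-posedness of the ODE}

Multiple collisions are impossible as long as equal charges stay apart. On the line, \cite{vMPP} obtains such a bound from the ordering. In the plane we use the function
\[
W(t,y,s):=\int\frac{s}{|x-y|^2+s^2}\,d\mu_n^+(x)-\frac1{ns},\qquad y\in\R^2,\ s>0 .
\]
Under the mutual repulsion of the positive particles, $W$ is an exact subsolution of a Burgers-type equation whose characteristics run from large $s$ to small $s$ (Lemma~\ref{l:burgers}). A density bound at a mesoscopic scale therefore propagates down to single particles. The forces from the opposite sign disturb this inequality, and we control them through their time integrals.

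\begin{mthm}\label{A}
(See Theorems \ref{t:Pn} and \ref{t:main}.) Assume {\rm(A)}. For almost every load and all sufficiently large $n$, \eqref{Pn} has a unique solution on $[0,T]$, and each of its collisions involves exactly two particles, of opposite sign.
\end{mthm}

\subsection{The many-particle limit $n\to\infty$}

The expected annihilation rate follows from an argument of Langevin \cite{Lan}. The relative position $z$ of a nearby pair of opposite sign solves $\dot z\approx 2v-\frac2nK(z)$, where $v$ is the ambient field. This vector field preserves area away from the origin, and its flux into the origin is $4\pi/n$ whatever the value of $v$. If relative positions are equidistributed down to scale $1/n$, one obtains
\begin{equation}\label{L}\tag{$P$}
\partial_t\rho^\pm\pm\dv(\rho^\pm v)=-4\pi\rho^+\rho^-,\qquad v=F+K*(\rho^+-\rho^-).
\end{equation}
Systems of this form are classical models of ionized gases \cite{Tho}. Our main result derives \eqref{L} from \eqref{Pn}.

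\begin{mthm}\label{B}
(See Theorem \ref{t:main}.) Assume {\rm(A)}. For almost every load,
\[
\sup_{0\le t\le T}\|\mu_n^\pm(t)-\rho^\pm(t)\|_{BL}\to0\qquad\text{as }n\to\infty,
\]
where $(\rho^+,\rho^-)$ is the unique compactly supported Lipschitz solution of \eqref{L} with initial data $\rho_\circ^\pm$.
\end{mthm}

The equidistribution is produced by the load. A pulse of duration $\tau$ shifts the positive particles relative to the negative ones by about $\tau|\log\tau|^{-2}$. The response of the particles is highly sensitive to the load, because it decides which pairs annihilate. However, we show that this response changes displacements over the time $\tau$ by much less than the shift. This lets us compare the pair density at consecutive scales, from a mesoscopic scale down to slightly above $1/n$. Below that scale pairs are isolated, and Langevin's computation can be made rigorous.

\subsection{Exceptional loads}

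The words `almost every' cannot be removed from Theorem~\ref{B}. On the other hand, \eqref{L} is the only possible limit law that is stable under small perturbations of the load.

\begin{mprop}\label{C}
(See Proposition \ref{p:rings} and Corollary \ref{c:stable}.) There are initial data satisfying {\rm(A)} for which the solutions with $F=0$ exist on $[0,T]$ and do not converge to the solution of \eqref{L}. For all data satisfying {\rm(A)} and every $F_0\in\cX$, there are loads $F_n\to F_0$ for which the solutions converge to the solution of \eqref{L} with load $F_0$.
\end{mprop}

\subsection{Discussion}

\paragraph{Comparison with one dimension} The net charge $\kappa=\rho^+-\rho^-$ of a solution of \eqref{L} satisfies \eqref{CRSE} with $|\kappa|$ replaced by $\rho^++\rho^-$. The two equations agree while the supports of $\rho^\pm$ are disjoint. In the plane, however, opposite clouds penetrate each other and annihilate at a finite rate.

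\paragraph{Origin of the tools} Averaging along an irregular path, and its formulation through prevalence, come from Catellier, Galeati and Gubinelli \cite{CG,GG}. Harang and Mayorcas \cite{HM} use such a path to regularize the kernel of a particle system. Here the load cancels between nearby equal charges, and the singularity survives in the limit as the reaction term. The scale-by-scale conditioning in Section~\ref{s:occ} is in the spirit of stochastic sewing \cite{Le}. On a line, Lemma~\ref{l:burgers} corresponds to the complex Burgers equation for the Stieltjes transform \cite{RS}. The additional planar term has a sign, in the manner of Melnikov's curvature identity \cite{Mel}; the regularization by $s$ is familiar from \cite{DHK}. We also use Schochet's symmetrization \cite{Sch} and Nash's argument \cite{Nas}. Our control of mollified densities by those at finer scales resembles the method of \cite{NS}.

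\paragraph{What is not proved} The perturbation \eqref{xi} is continuous but rough in time, and the exceptional set depends on the initial data. We do not settle whether \eqref{L} is the limit for a fixed smooth load and random initial data. Our separation argument is specific to two dimensions.

\paragraph{Organization of the paper} Section \ref{s:Pn} states the basic theorem on a short time interval and gives the deterministic part of its proof. Section \ref{s:avg} gives the probabilistic part. Section \ref{s:lim} proves Theorems \ref{A} and \ref{B}, and Section \ref{s:exc} proves Proposition \ref{C}.

\section{Well-posedness and properties of $(P_n)$}\label{s:Pn}

\begin{defn}[Simple solution]
A \emph{simple solution} of \eqref{Pn} consists of continuous $x_i$ and right-continuous $b_i$ with finitely many jumps, such that charged particles have distinct positions at all times and the ODE holds between the jumps. A jump occurs only where exactly two charged particles, of opposite sign, arrive at the same point, and both then become neutral.
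\end{defn}

By ODE uniqueness between collisions, a simple solution is the only solution, however multiple collisions would have been resolved. Its restriction to $[0,t]$ depends only on the load up to time $t$.

\subsection{Notation}

Fix $F_0$ and $\e$, extend $F_0$ constantly beyond $T$, and set $F=F_0+\xi$. Let $\|F\|$ be a deterministic bound for $\sup_t\|F(t)\|_{C_b^2}$. We drop the index $n$ from the measures, write $L:=\log n$, and always take $n$ large. Constants $C_*,C_1,C_2$ are absolute. Constants $c,C$, including the exponent in $L^C$, may depend on all parameters except $n$.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$. All such bounds below are uniform in the variables on which we condition, so polynomially many of these events may be intersected.

A number $2^{-k}$ is called dyadic. For $\tau=2^{-k}$, the \emph{$\tau$-intervals} are the intervals $[l\tau,(l+1)\tau]$, and $g_{k,l}$ is the \emph{uniform pulse} of the $l$th one. It contributes $\sigma_\tau g_{k,l}$ to the integral of $2F$ over this interval, where
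\begin{equation}\label{sigma}
\sigma_\tau:=2\e k^{-2}\tau\ge cL^{-2}\tau\qquad\text{if }\tau\ge n^{-2}.
\end{equation}
Let $\cF_t$ be generated by all pulses whose interval starts strictly before $t$.

Put $\eta_r:=r^{-2}\eta(\cdot/r)$ and $K_r:=K*\eta_r$. Then $K-K_r$ is odd, vanishes outside $B_r(0)$ and is bounded by $1/|x|$. Suppose that $M\ge1+\|F\|$, $r\le\frac12$, and $\mu^\pm(B_{r'}(y))\le Mr'^2$ for all $y$ and $r'\ge r$. Summation over dyadic annuli shows that $v=F+K_r*\kappa$ satisfies, with some $C_1\geq1$,
\begin{equation}\label{field}
|F|+|K_r*\kappa|+|\dv v|\le C_1M,\qquad |\nabla v|\le C_1M\log\frac1r,\qquad|\nabla^2v|\le \frac{C_1M}r .
\end{equation}

\subsection{The short-time theorem}

\begin{thm}[Properties of $(P_n)$]\label{t:Pn}
For every $M_0\ge1$ there is $M\geq1$, depending only on $M_0$ and $\|F\|$, such that the following holds with $T_1:=1/(8C_1M)$. Let $0<\gamma\le\frac14$, $\beta:=\gamma/5000$ and $0<\alpha\le\beta$, and let $R$ be the largest dyadic number not exceeding $n^{-\alpha}$. At a time $t^\circ\in[0,T]$ take a $(\gamma,M_0)$-separated configuration in a fixed disc, and a set $S$ of particles of one sign $\pm$, both $\cF_{t^\circ}$-measurable.

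Then, conditionally on $\cF_{t^\circ}$ and w.o.p., a simple solution exists on $[t^\circ,t^\circ+T_1]$ and has the following properties on this interval.
\begin{enumerate}[(i)]
\item \emph{(Density).} Both $\mu^+(B_r(y))$ and $\mu^-(B_r(y))$ are at most $Mr^2$ for all $y$ and all $r\ge R$.
\item \emph{(Transport).} If particle $i$ is charged at time $t$, then
\[
\Big|x_i(t)-x_i(t^\circ)-b_i\int_{t^\circ}^t(F+K_R*\kappa)(t',x_i)\,dt'\Big|\le CR .
\]
\item \emph{(Annihilation rate).}
\[
\Big|\frac1n\#\{i\in S:b_i(t)=0\}-\frac{4\pi}n\sum_{i\in S}\int_{t^\circ}^t|b_i|\,(\eta_R*\mu^\mp)(x_i)\,dt'\Big|\le\frac{|S|}{nL}+L^CR .
\]
\item \emph{(Separation).} The configuration at time $t^\circ+T_1$ is $(\beta,2M)$-separated.
\end{enumerate}
\end{thm}

It is essential that $T_1$ does not depend on $\gamma$. The proof rests on the following inequality.

\begin{lem}[Burgers inequality]\label{l:burgers}
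Let finitely many distinct points move with velocities $\dot x_i=G_i+f_i$, where $G_i:=\frac1n\sum_{k\ne i}K(x_i-x_k)$. For $y\in\R^2$ and $s>0$ set
\[
V:=\frac1n\sum_i\frac{s}{|x_i-y|^2+s^2},\qquad G:=\frac1n\sum_i\frac{y-x_i}{|x_i-y|^2+s^2},\qquad W:=V-\frac1{ns}.
\]
Then, for every $f\in\R^2$,
\begin{equation}\label{burgers}
\partial_tW+(G+f)\cdot\nabla_yW-V\partial_sW\le\frac1n\sum_i\frac{8s\,|f_i-f|}{(|x_i-y|+s)^3}.
\end{equation}
\end{lem}

\begin{proof}
The terms containing $f_i$ and $f$ are bounded by the right-hand side, so assume that they vanish. Put $w_i=x_i-y$ and $A_i=|w_i|^2+s^2$. Symmetrization gives $\partial_tV=-sn^{-2}\sum_{i\ne k}Q_{ik}$ with
\[
Q_{ik}=\Big(\frac{w_i}{A_i^2}-\frac{w_k}{A_k^2}\Big)\cdot\frac{w_i-w_k}{|w_i-w_k|^2}.
\]
Choose orthonormal coordinates in which $w_i=(u,p)$ and $w_k=(u',p)$. Expanding both sides shows that
\[
uA_k^2-u'A_i^2=(u-u')\big[(A_i+A_k)(s^2+p^2-uu')-A_iA_k\big].
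\]
Since $p^2-uu'=2p^2-w_i\cdot w_k$, it follows that
\[
Q_{ik}\ge Q^0_{ik}:=\frac{(A_i+A_k)(s^2-w_i\cdot w_k)}{A_i^2A_k^2}-\frac1{A_iA_k}.
\]
The full double sum of $Q^0$ factorizes. With $\partial_sV=\frac1n\sum_i(A_i^{-1}-2s^2A_i^{-2})$ and $\nabla_yV=\frac{2s}n\sum_iw_iA_i^{-2}$ we get
\[
-\frac s{n^2}\sum_{i,k}Q^0_{ik}=V\partial_sV-G\cdot\nabla_yV .
\]
On the diagonal, $Q^0_{ii}=(s^2-3|w_i|^2)A_i^{-3}\le s^{-2}A_i^{-1}$. Hence
\[
\partial_tV+G\cdot\nabla_yV\le V\partial_sV+\frac V{ns^2}=V\partial_sW.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:Pn}}\label{s:proof}

We stop the dynamics when one of three a priori bounds fails, and show that w.o.p.\ this does not happen. The estimates that use the randomness of the load are proved in Section~\ref{s:avg} for the stopped dynamics.

\medskip\noindent\emph{Constants and scales.}
Let $M:=2C_2M_0+\|F\|$, where $C_2\ge3$ is the absolute constant in \eqref{dens} below, and let $U:=\|F\|+C_1M+1$. Let $\nu$ be the largest power of $4$ below $n^{\gamma/800}$, and $\Gamma$ the largest power of $2$ below $L^{10}$. The \emph{capture distance} is $a:=1/(2Un)$, and $h$ is the largest dyadic number below $a/(40U)$. Set
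\begin{gather*}
\zeta:=L^{13}\nu^{12}h,\qquad\varrho:=\nu^{15}h,\qquad\tau_0:=\nu^{16}h,\qquad H:=\Gamma\tau_0,\\
\lambda:=\nu^{-200}\asymp n^{-\gamma/4},\qquad\delta:=\frac1{8n\lambda},\qquad
\Lambda:=\tfrac32C_1M\log\frac1\lambda,\qquad r(t):=\lambda^{3/2}e^{\Lambda t}.
\end{gather*}
For $0\le t\le T_1$ these lengths are ordered as
\[
n^{-1}\asymp h\asymp a\ll\zeta\ll\varrho\ll\tau_0\ll H\ll\delta\ll n^{\gamma-1}\ll r(t)\le\lambda^{5/4}\ll\nu^{-1/5}\ll R .
\]

\medskip\noindent\emph{Initial layer.}
Condition (S1) allows tight pairs of equal sign, and we first let them separate. Put $d_0=n^{\gamma-1}/2$. By (S1), each charged particle has at most one companion at distance less than $d_0$. As long as no particle has moved by more than $d_0/4$, the sums over all other charged particles satisfy
\[
\frac1n\sum\nolimits'|x_i-x_j|^{-1}\le C,\qquad\frac1n\sum\nolimits'|x_i-x_j|^{-2}\le\frac C{nd_0^2}.
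\]
So single particles and midpoints of pairs have bounded speed, and so does the difference $z$ of a pair while $|z|\ge1/n$. The displacements therefore stay below $d_0/4$ for a time $cd_0$. For a pair of equal sign, the identity
\begin{equation}\label{Kdiff}
|K(x)-K(x')|=\frac{|x-x'|}{|x||x'|}
\end{equation}
gives $\frac d{dt}|z|^2\ge\frac4n-C|z|^2/(nd_0^2)$. Thus only companions of opposite sign collide, and after a time $cd_0/2$ equal charges are at least $c'n^{\gamma/2-1}$ apart.

End the layer at a multiple of $H$ in $[t^\circ+cd_0/2,t^\circ+cd_0]$. We take this moment as the new origin of time and keep writing $T_1$ for the remaining duration. Property (i) holds in the layer, and by (S2) the layer contributes $O(n^{-\gamma})$ to (ii) and (iii). At the new time $0$, all but $n^{1-\gamma}$ charged particles are at distance at least $d_0$ from the others, and
\begin{equation}\label{init}
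\mu^\pm(B_r(y))\le\tfrac1n+C\lambda^2r+2M_0r^2\qquad\text{for all }y\text{ and }r .
\end{equation}

\medskip\noindent\emph{A priori bounds.}
Let $V^\pm,G^\pm,W^\pm$ be the functions of Lemma~\ref{l:burgers} for the particles of sign $\pm$, and let
\[
N_i(t,r):=\frac1n\sum_{j:\,b_ib_j=-1}\frac{\one\{|x_i-x_j|\le r\}}{|x_i-x_j|}.
\]
Let $\theta$ be the supremum of the times in $[0,T_1]$ up to which a simple solution exists and satisfies
\begin{align}
\mu^\pm(t)(B_r(y))&\le Mr^2&&\text{for all }y\text{ and }r\ge r(t),\tag{B1}\label{B1}\\
W^\pm(t,y,s)&\le\lambda&&\text{for all }y\text{ and }2\delta\le s\le\lambda^{5/4},\tag{B2}\label{B2}\\
\int_{I\cap[0,t]}N_i(t',\delta)\,dt'&\le\zeta&&\text{for all }i\text{ and all $H$-intervals }I.\tag{B3}\label{B3}
\end{align}
By \eqref{init} and the formula
\begin{equation}\label{layercake}
V^\pm(y,s)=\int_0^\infty\mu^\pm(B_r(y))\frac{2sr}{(r^2+s^2)^2}\,dr,
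\end{equation}
at time $0$ we have \eqref{B1} with constant $3M_0$, and $W^\pm\le CL\lambda^{5/4}$ in the range of \eqref{B2}.

We record some consequences on $[0,\theta]$. The choice $y=x_i$, $s=2\delta$ in \eqref{B2} shows that equal charges are more than $3\delta$ apart. Moreover, $V^\pm\le5\lambda$ in the range of \eqref{B2}, and $\mu^\pm(B_s(y))\le2sV^\pm(y,s)$. Hence
\begin{equation}\label{count}
\mu^\pm(B_r(y))\le\tfrac1n+20\lambda r+Mr^2\qquad\text{for all }y\text{ and }r .
\end{equation}
A charged particle $i$ has at most one other charged particle $j$ within distance $\delta$. We call it the \emph{partner} of $i$; it has the opposite sign. With $E(t,\cdot):=K_{r(t)}*\kappa(t)$, \eqref{count} gives
\begin{equation}\label{vel}
\dot x_i=b_i(F+E)(t,x_i)-\tfrac1nK(x_i-x_j)+O(\lambda L),
\end{equation}
where the middle term is absent if there is no partner.

Partners are \emph{captured} once $z=x_i-x_j$ satisfies $|z|\le a$. From then on $\frac d{dt}|z|\le-1/(n|z|)$. They therefore collide within a time $a$, during which the integral of $N_i(\cdot,\delta)$ is at most $a$. Uncaptured particles have speed at most $3U$, so every particle moves by at most $3U|t-t'|+a$ between times $t$ and $t'$. In particular all collisions are simple, and the solution extends slightly beyond $\theta$.

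Next,
\begin{equation}\label{Ereg}
|E(t,x)-E(t',x')|\le CL\big(|t-t'|+|x-x'|+\lambda\big).
\end{equation}
The dependence on $x$ is covered by \eqref{field}. For the dependence on time put $r=6U|t-t'|+\lambda$. At both times, $|E-K_r*\kappa|\le Cr$ by \eqref{B1}. If annihilated pairs are left at their collision points, where they cancel, then $\kappa(t')$ arises from $\kappa(t)$, $t<t'$, by moving each charge by at most $r/2$. This changes $K_r*\kappa$ by at most $CLr$.

It is convenient to extend the trajectories. After $\theta$ we freeze $E$ and the $b_i$. After its annihilation, and in any case after $\theta$, particle $i$ moves by $\dot x_i=b_i(0)(F+E)(t,x_i)$. The measures $\mu^\pm$ still count charged particles only, and the extended trajectories up to time $t$ still depend only on the load up to time $t$. From \eqref{B3}, \eqref{vel} and \eqref{Ereg} we obtain the \emph{prediction formula}
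\begin{equation}\label{pred}
x_i(t)=x_i(t_0)+b_i(0)\int_{t_0}^t\big(F(t',y)+E(t_0,y)\big)\,dt'+O\big(\zeta+L^C(\nu^{-4}+\tau)\tau\big).
\end{equation}
It holds for all values of the pulses whenever $\varrho\le\tau\le1$, $0\le t-t_0\le C\tau$ and $|y-x_i(t_0)|\le C\tau$.

In Sections \ref{s:two} and \ref{s:occ} we prove that w.o.p., for all $i$,
\begin{align}
\int_{I\cap[0,\theta]}N_i(t,\delta)\,dt&\le\zeta/2&&\text{for all $H$-intervals }I,\label{in1}\\
\int_IN_i(t,r)\,dt&\le C_*Mr\big(|I|+\lambda^{3/4}\big)&&\text{for all intervals }I\subset[0,\theta]\text{ and }r\ge\delta.\label{in2}
\end{align}
On this event we now improve \eqref{B1} and \eqref{B2}. By symmetry it is enough to treat the positive particles.

\medskip\noindent\emph{Improvement of \eqref{B1}.}
Fix $t_1\le\theta$, $y\in\R^2$ and $r_1\ge r(t_1)$. Let $X(t,\cdot)$ be the flow map of $F+E$ from time $t$ to time $t_1$. By \eqref{field}, $|\nabla X|\le e^{\Lambda(t_1-t)}$ and
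\[
|\nabla^2X|\le\int_t^{t_1}e^{\Lambda(t_1-t')}\frac{C_1M}{r(t')}e^{2\Lambda(t'-t)}\,dt'\le\frac{e^{\Lambda(t_1-t)}}{r(t)} .
\]
The function $\phi:=\exp\big(-(1+|X-y|^2/r_1^2)^{1/2}\big)$ is therefore transported by $F+E$ and satisfies
\[
|\nabla\phi|\le\phi/r(t),\qquad|\nabla^2\phi|\le C_*\phi/r(t)^2 .
\]
The quantity $m(t):=\int\phi\,d\mu^+$ decreases at annihilations. Between them,
\[
\dot m=\frac1{n^2}\sum_{i:\,b_i=1}\sum_{j\ne i}b_j\nabla\phi(x_i)\cdot(K-K_{r(t)})(x_i-x_j)
\le C_*Mm+\frac1n\sum_{i:\,b_i=1}\phi(x_i)\frac{N_i(t,r(t))}{r(t)} .
\]
Here the terms with $b_j=1$ were symmetrized in $i$ and $j$, and then bounded by means of $\nabla^2\phi$ and \eqref{B1}.

Consider a time interval of length at most $\lambda^{3/4}$. On it $r(t)$ changes by a factor less than $2$, so the integral of $N_i(t,r(t))/r(t)$ is at most $C_*M\lambda^{3/4}$ by \eqref{in2}. Also, $\phi(t,x_i(t))$ changes by a factor less than $2$, because
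\[
\Big|\frac d{dt}\log\phi(t,x_i)\Big|\le\frac{N_i(t,r(t))+C\lambda L}{r(t)}\quad\text{and}\quad r(t)\ge\lambda^{3/2}.
\]
Thus $m$ grows by a factor at most $1+C_*M\lambda^{3/4}$ on the interval. As $MT_1\le1$, we get $m(t_1)\le C_*m(0)$. The function $\phi(0,\cdot)$ varies by a bounded factor on discs of radius $r(0)$, and $\det\nabla X\ge e^{-1}$. Consequently
\begin{equation}\label{dens}
\mu^+(t_1)(B_{r_1}(y))\le C_*m(0)\le C_*M_0\int\phi(0,x)\,dx\le C_2M_0r_1^2\le\tfrac12Mr_1^2 .
\end{equation}

\medskip\noindent\emph{Improvement of \eqref{B2}.}
We omit the superscript $+$. The positive particles have velocities $G_i+f_i$, where
\[
f_i=F(t,x_i)-\frac1n\sum_{j:\,b_j=-1}K(x_i-x_j).
\]
Suppose that $W>\frac34\lambda$ at some point with $t\le\theta$ and $2\delta\le s\le\lambda^{5/4}$. From there we solve
\[
\dot s=-V,\qquad\dot y=G+f(t)
\]
backwards in time until $W=\lambda/2$, with $f$ chosen below. In this direction $s$ increases and the jumps of $W$ are upward. We have $W\le CL\lambda^{5/4}$ at $t=0$, and also at $s=\lambda^{5/4}$ by \eqref{B1} and \eqref{layercake}. So the value $\lambda/2$ is reached before either boundary.

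We build the curve in at most $CL$ stages, ending a stage when $s$ has doubled. Consider a stage $J=[t',t'']$, and put $s_0:=s(t'')$. Since $V\ge\lambda/2$ on $J$,
\[
|J|\le2s_0/\lambda\le2\lambda^{1/4}.
\]
By \eqref{layercake} and \eqref{count}, the bound $V\ge\lambda/2$ also forces a positive particle $k$ to lie within distance $Cs_0$ of $y$ at time $t''$. We take $f:=f_k$ on $J$.

By \eqref{count}, $G_i$ and $G(y,s)$ differ by $O(\lambda L)$ from the values of $K_{\lambda^{5/4}}*\mu^+$ at $x_i$ and at $y$. This field has Lipschitz constant $CL$, so
\[
|G-G_k|\le CL(\lambda+|y-x_k|),\qquad|G_i-G_k|\le CL(\lambda+|x_i-x_k|).
\]
The first bound gives $|y-x_k|\le CLs_0$ on $J$.

For a particle $i$ that is positive at time $t'$, let $J_i$ be the part of $J$ on which it is charged, and let $r_i:=\max\{L^2s_0,\sup_{J_i}|x_i-x_k|\}$. By \eqref{Kdiff},
\[
|K(x_i-x_j)-K(x_k-x_j)|\le\min\Big\{\frac2{d_j},\frac{r_i}{d_j^2}\Big\},\qquad d_j:=\min\{|x_i-x_j|,|x_k-x_j|\}.
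\]
Apply \eqref{in2} to $i$ and $k$ at the radii $r_i,2r_i,4r_i,\dots$, of which at most $CL$ are needed. This yields
\[
\int_{J_i}|f_i-f_k|\,dt\le CL\lambda^{1/4}r_i .
\]
Hence $|x_i-x_k|$ varies on $J_i$ by at most $CLs_0+CL\lambda^{1/4}r_i\le r_i/2$. It follows that either $r_i=L^2s_0$, or $|x_i-y|\ge r_i/4$ throughout $J_i$. In both cases $s(|x_i-y|+s)^{-3}\le CL^6s_0r_i^{-3}$. By \eqref{burgers}, the increase of $W$ along the curve from $t'$ to $t''$ is therefore at most
\[
CL^7\lambda^{1/4}\,\frac1n\sum_i\frac{s_0}{r_i^2}\le CL^7\lambda^{1/4}\,V\big(t',x_k(t'),s_0\big)\le CL^7\lambda^{5/4}.
\]
The sum over all stages is $o(\lambda)$, whereas $W$ rises by more than $\lambda/4$. This contradiction shows that \eqref{B2} holds on $[0,\theta]$ with $\frac34\lambda$ in place of $\lambda$.

\medskip\noindent\emph{Conclusion.}
All three bounds hold on $[0,\theta]$ with smaller constants, so $\theta=T_1$ by continuity. Property (i) follows from \eqref{B1}. Property (ii) follows from \eqref{vel}, \eqref{B3} and $|E-K_R*\kappa|\le CR$. Properties (iii) and (iv) are proved in Section~\ref{s:rate}.\qed

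\section{Averaging by the load}\label{s:avg}

We keep the notation of Section \ref{s:proof}. Until the last paragraph of Section \ref{s:rate}, we use from it only the statements that precede \eqref{in1}.

\subsection{The two-particle problem}\label{s:two}

Let $K^a(z):=z/\max\{|z|,a\}^2$ and $\sigma:=\sigma_{\tau_0}$. On $[0,3H]$ consider
\begin{equation}\label{two}
\begin{gathered}
\dot z=u(t)-\tfrac2nK^a(z)+f(t),\qquad |z(0)|>a,\\
u(t)=u_0(t)+\sum_l\frac{\sigma_h}h\,\psi\Big(\frac th-l\Big)g_l+\sum_l\frac{\sigma}{\tau_0}\,\psi\Big(\frac t{\tau_0}-l\Big)\hat g_l .
\end{gathered}
\end{equation}
The point $z(0)$ and the continuous function $u_0$ are deterministic. The \emph{fine} pulses $g_l$ and the \emph{coarse} pulses $\hat g_l$ are independent with density $\eta$, and $|u|\le2U-2$ for all their values. The perturbation satisfies $|f|\le\lambda^{1/2}$, and its restriction to $[0,lh]$ is a function of $g_0,\dots,g_{l-1}$ and the coarse pulses.

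Let $t_*$ be the first time at which $|z|=a$, and let $Z(t):=z(0)+\int_0^tu$ be the \emph{free motion}. The radial velocity is at most $-U$ for $a\le|z|\le\frac43a$, so the closed disc $\overline B_a$ is forward invariant. The field $\frac2nK^a$ has Lipschitz constant at most $1/(10h)$.

\begin{lem}[Removing the perturbation]\label{l:couple}
There are modified fine pulses $g'_l$ such that the joint law of all pulses changes by at most $\nu^{-80}$ in total variation, and such that the corresponding solution $z'$ of \eqref{two} with $f=0$ satisfies
\[
|z-z'|\le h,\qquad|Z-Z'|\le h,\qquad|t_*\wedge3H-t_*'\wedge3H|\le h .
\]
\end{lem}

\begin{proof}
With $w=z-z'$ and $w_l=w(lh)$, define recursively $g_l':=g_l+w_l/\sigma_h$. The correction cancels $w_l$ during the $l$th step. On that step,
\[
\sup|w|\le|w_l|+\tfrac1{10}\sup|w|+h\lambda^{1/2},\qquad|w_{l+1}|\le\tfrac1{10}\sup|w|+h\lambda^{1/2}.
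\]
By induction $|w|\le3h\lambda^{1/2}$. Given the past and the coarse pulses, the law of $g_l'$ is thus a translate of $\eta$ by at most $CL^2\lambda^{1/2}$. There are at most $L^C\nu^{16}$ steps and $\lambda^{1/2}=\nu^{-100}$, which gives the bounds on the total variation and on $Z-Z'$. The bound on the hitting times follows from the bound on the radial velocity.
\end{proof}

For a constant field $u\neq0$ a pair can rest at a saddle point. The next lemma excludes long delays of this kind, with no assumption on $u_0$.

\begin{lem}[Nearly free motion]\label{l:drift}
W.o.p., $\displaystyle\int_0^{t_*\wedge3H}\frac{dt}{n|z|}\le\frac\zeta4$. In particular $|z-Z|\le\zeta/2$ up to time $t_*\wedge3H$.
\end{lem}

\begin{proof}
Condition on the coarse pulses, and first let $f=0$. Write $s=\sigma_h$, and let $\Phi^g$ be the flow map over one step of length $h$ with fine pulse $g$. It is bi-Lipschitz with constant $e^{1/10}$, and
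\[
|\Phi^g(z)-\Phi^{g'}(z)-s(g-g')|\le\tfrac19s|g-g'| .
\]
Hence the density of $\Phi^g(z)$ is at most $Cs^{-2}$, and at least $cs^{-2}$ on $B_{s/3}(\Phi^0(z))$.

Let $\varphi\ge0$ vanish on $\overline B_a$ and have integral one. The flow preserves area along trajectories that stay outside $\overline B_a$. So $P\varphi:=\EE[\varphi\circ\Phi^g]$ has the same two properties, and
\[
\|\varphi\|_2^2-\|P\varphi\|_2^2=\int\operatorname{Var}\varphi(\Phi^g(z))\,dz\ge\frac c{s^2}\int_{B_{s/3}}\|\varphi(\cdot+y)-\varphi\|_2^2\,dy .
\]
For an integer $m\geq1$, compare $\varphi$ with its average over discs of radius $ms/3$. This gives Nash's inequality in the form
\[
\|\varphi\|_2^2\le Cm^2\big(\|\varphi\|_2^2-\|P\varphi\|_2^2\big)+C(ms)^{-2}.
\]
The number $p=s^2\|\varphi\|_2^2$ is at most $C$ after one step. Taking $m\asymp p^{-1/2}$ shows that each further step decreases it by at least $cp^2$. Thus $p\le C/l$ after $l$ steps. We also have $\|P\varphi\|_\infty\le C\min\{s^{-2},s^{-1}\|\varphi\|_2\}$. Therefore
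\[
\PP\big(t_*>lh,\ z(lh)\in A\big)\le C|A|s^{-2}l^{-1/2}\qquad\text{for }l\geq1\text{ and Borel sets }A .
\]
It follows that $\EE[\one\{t_*>lh\}/(n|z(lh)|)]\le C(ns)^{-1}l^{-1/4}\le CL^2l^{-1/4}$. In one step $z$ moves by less than $a/2$. The expectation of the integral in the statement is thus at most
\[
m_0:=CL^2h^{1/4}H^{3/4}\le CL^{10}\nu^{12}h .
\]

By Lemma \ref{l:couple} the same holds for general $f$, because the integrand is at most $2U$. It also holds conditionally, from any multiple of $h$ onwards. By Markov's inequality, each further increase of the integral by $2m_0+2Uh$ then has conditional probability at most $\frac12$. After $L^2$ repetitions we obtain the claim.
\end{proof}

\begin{lem}[Langevin's rate]\label{l:capture}
Let $\mathcal Y:=\frac{4\pi}n\int_H^{2H}\eta_\varrho(Z)\,dt$. Then
\[
\EE\big[\mathcal Y\,\one\{t_*>H\}\big]-\frac{L^C}{\nu nH}\ \le\ \PP(H<t_*\le2H)\ \le\ \EE[\mathcal Y]+\frac{L^C}{\nu nH}.
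\]
\end{lem}

\begin{proof}
First let $f=0$. Let $t_1$ be the first multiple of $\tau_0$ at which $|z|\ge8U\tau_0$ or $|z|\le a$. If $t_1>H/2$, then by Lemma~\ref{l:drift}, outside a negligible event, $|Z|\le9U\tau_0$ at all multiples of $\tau_0$ up to $H/2$. A group of $\lceil L^5\rceil$ coarse pulses spreads $Z$ over a distance of order $\sigma L^{5/2}\gg\tau_0$. By the central limit theorem, each group therefore ends in that disc with conditional probability at most $\frac12$. There are at least $cL^5$ groups, so $t_1\le H/2$ w.o.p.

Condition on the pulses before $t_1$, and assume that $t_1\le H/2$, $t_1<t_*$ and $|z(t_1)-Z(t_1)|\le\zeta$. Put $t_2=t_1+\tau_0$, and condition also on the fine pulses in $[t_1,t_2]$. On this interval $|z|\ge2U\tau_0$. As a function of the coarse pulse $\hat g$ of the interval,
\[
z(t_2)=y_0+\sigma\hat g+e(\hat g),\qquad|e|\le\frac Cn,\qquad\operatorname{Lip}e\le\frac{C\sigma}{n\tau_0},
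\]
where $y_0+\sigma\hat g=z(t_1)+Z(t_2)-Z(t_1)$. So $z(t_2)$ has a density
\[
q=\eta_\sigma(\cdot-y_0)+O(n^{-1}\sigma^{-3}).
\]

For an interval $J\subset(t_2,3H]$, let $A_J$ be the set of positions at time $t_2$ that lead to $t_*\in J$. It depends only on the pulses after $t_2$, and it lies in $B_{CH}(0)$. The flow preserves area outside $\overline B_a$ and crosses the circle $|z|=a$ strictly inwards. The area of $A_J$ therefore equals the flux through this circle during $J$. The uniform field $u$ has no net flux, so
\begin{equation}\label{flux}
|A_J|=\frac{4\pi}n|J| .
\end{equation}
The conditional probability of $t_*\in J$ is $\EE\int_{A_J}q$, which is at most $C|J|/(n\sigma^2)$.

Now let $|J|=\varrho$ and $t\in J$. By Lemma \ref{l:drift}, for each fixed $y$ it holds w.o.p.\ that $y\in A_J$ implies $y=Z(t_2)-Z(t)+O(\varrho)$. By Fubini's theorem, the part of $A_J$ where this fails has negligible expected area. Hence
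\[
\EE\int_{A_J}q=\frac{4\pi|J|}n\Big(\EE\,\eta_\sigma\big(Z(t_2)-Z(t)-y_0\big)+O(\varrho\sigma^{-3})\Big).
\]
Averaging $\eta_\varrho(Z(t))$ over $\hat g$ shows that its conditional expectation equals the expression in parentheses, with an error of the same size. We sum over a partition of $(H,2H]$ and remove the conditioning:
\[
\PP(H<t_*\le2H)=\EE\big[\mathcal Y\,\one\{t_1<t_*\}\big]+O\Big(\frac{H\varrho}{n\sigma^3}\Big).
\]
The error is at most $L^C/(\nu nH)$ by \eqref{sigma}. W.o.p., $t_*>H-h$ implies $t_1<t_*$. This proves the lemma for $f=0$, even with $\one\{t_*>H-h\}$ on the left.

For general $f$ we use Lemma \ref{l:couple}. Moving the endpoints of $(H,2H]$ by $h$ changes the probability by at most $Ch/(n\sigma^2)$. Replacing $Z$ by $Z'$ changes $\mathcal Y$ by at most $CHh/(n\varrho^3)$. Since $\mathcal Y\le1$, the change of law costs $\nu^{-80}$. All three errors are below $L^C/(\nu nH)$.
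\end{proof}

We now apply these lemmas to \eqref{Pn}. Let $t_0\le\theta$ be a multiple of $H$. A pair $(i,j)$ is \emph{close} at $t_0$ if $b_i=1$, $b_j=-1$ and $a<|x_i-x_j|\le20UH$ at that time. Each particle belongs to at most one close pair. Opposite charges that are farther apart stay at distance at least $UH$ on $[t_0,t_0+3H]$.

The particles of a close pair remain partners on this interval until their capture or until $\theta$. By \eqref{vel} and \eqref{Ereg}, $z=x_i-x_j$ then solves \eqref{two} with
\begin{equation}\label{u}
u(t)=2F(t,x_i(t_0))+2E(t_0,x_i(t_0)),\qquad|f|\le CL\lambda .
\end{equation}
After capture or after $\theta$ we continue $z$ by \eqref{two} with $f=0$. The assumptions on \eqref{two} hold, with time counted from $t_0$, once we condition on all pulses except the uniform pulses of the $h$- and $\tau_0$-intervals after $t_0$. In this way every close pair has a hitting time $t_*$ and a free motion $Z$.

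Lemma \ref{l:drift} now gives \eqref{in1}, because pairs that are not close and the final collapse of captured pairs contribute only $O(1/n)$.

\subsection{Time averages of the opposite density}\label{s:occ}

We use a standard martingale bound. Let $X_l$ be an adapted sequence of polynomial length with $|X_l|\le b$, let $\EE_l$ be the conditional expectation given the previous $\sigma$-algebra, and let $0<\vartheta\le1$. Then w.o.p., for sums over all ranges of consecutive indices,
\begin{equation}\label{mart}
\Big|\sum(X_l-\EE_lX_l)\Big|\le\vartheta\sum\EE_l|X_l|+L^2b/\vartheta .
\end{equation}
Indeed, $e^x\le1+x+x^2$ for $|x|\le1$ shows that $\exp\big(\frac\vartheta b\sum(\pm(X_l-\EE_lX_l)-\vartheta\EE_l|X_l|)\big)$ has expectation at most one.

Let $b_i(0)=1$; the other sign is symmetric. For dyadic $r$ we introduce a version of $\mu^-$ that keeps recently annihilated particles on their extended trajectories,
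\[
\mu_r^-(t):=\frac1n\sum_{j:\ b_j((t-2\Gamma r)_+)=-1}\delta_{x_j(t)},
\]
and we set
\[
D_{i,r}:=(\eta_r*\mu_r^-)(x_i),\qquad A_{i,r}:=\big((\eta_r-\eta_{2r})*\mu_r^-\big)(x_i),\qquad\omega(r):=\frac1{nr}+\lambda+r .
\]
Since $\mu^-\le\mu_r^-\le\mu_{2r}^-$, we have $D_{i,r}\le D_{i,2r}+A_{i,r}$.

\begin{lem}[Consecutive scales]\label{l:occ}
W.o.p., for all $i$, all intervals $I\subset[0,\theta]$ and all dyadic $r\in[\varrho,R]$,
\begin{align}
\int_ID_{i,r}\,dt&\le C_*M|I|+L^C\Big(\lambda+\frac1{nr}\Big),\label{occ}\\
\Big|\int_IA_{i,r}\,dt\Big|&\le L^{-3}+L^C\omega(r).\label{canc}
\end{align}
\end{lem}

\begin{proof}
Put $\tau=\Gamma r$. Consider a $\tau$-interval $J=[t_0+\tau,t_0+2\tau]$ with $\tau\le t_0\le\theta$, and set $X_J:=\int_JA_{i,r}\,dt$; for all other $\tau$-intervals set $X_J=0$. Only particles that are negative and within distance $C\tau$ of $x_i$ at time $t_0-\tau$ contribute to $X_J$. Let $m_J$ be their total mass. By \eqref{count},
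\[
|X_J|\le C\Gamma^2m_J/\tau\le L^C\omega(r).
\]

Let $g$ be the uniform pulse of $[t_0,t_0+\tau]$, and condition on all other pulses. This fixes the trajectories up to time $t_0$. It therefore also fixes, for $t\in J$, which particles $j$ are counted in $\mu_r^-(t)$. By \eqref{pred},
\[
x_i(t)-x_j(t)=y_j(t)+\sigma_\tau g+O(n^{-c}r)\qquad\text{for }t\in J,
\]
where $y_j(t)$ does not depend on $g$. The kernel $\eta_r-\eta_{2r}$ has integral zero, so its convolution with $\eta_{\sigma_\tau}$ is $O(r\sigma_\tau^{-3})$. Its gradient is $O(r^{-3})$. With \eqref{sigma}, the average over $g$ satisfies
\[
|\EE_gX_J|\le C\tau m_J\big(r\sigma_\tau^{-3}+n^{-c}r^{-2}\big)\le CL^{-4}m_J/\tau .
\]

Split the intervals $J$ into even and odd ones. For each class, condition on all pulses except the associated pulses $g$, and reveal the latter in chronological order. Then $X_J$ is adapted, and we apply \eqref{mart} with $\vartheta=L^{-4}\Gamma^{-2}$. For a suitable dyadic $r'\asymp\tau$, the particles counted in $m_J$ stay within $r'/2$ of $x_i$ on $J$. They are counted in $\mu^-_{r'}$ there, so $m_J/\tau\le C\int_JD_{i,r'}\,dt$. The part of $I$ that is not covered by complete intervals $J$ of the above kind has length at most $4\tau$, and contributes at most $L^C\omega(r)$ by \eqref{count}. Thus w.o.p.
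\begin{equation}\label{step}
\Big|\int_IA_{i,r}\,dt\Big|\le CL^{-4}\int_ID_{i,r'}\,dt+L^C\omega(r).
\end{equation}

For $\lambda^{5/4}\le r\le R^{1/2}$ we have $D_{i,r}\le C_*M$ pointwise on $[0,\theta]$. Indeed, by \eqref{pred} the particles that contribute at time $t$ lay in a common disc of radius $2r$ at time $(t-2\Gamma r)_+$, and \eqref{B1} applies at that time. For smaller $r$, let $\mathcal D(r)$ be the maximum of $\int_ID_{i,r''}\,dt$ over dyadic $r''\in[r,R^{1/2}]$. Then \eqref{step} gives
\[
\mathcal D(r)\le(1+CL^{-4})\,\mathcal D(2r)+L^C\Big(\lambda+\frac1{nr}\Big).
\]
There are at most $2L$ scales, so \eqref{occ} follows. Inserting these bounds into \eqref{step} gives \eqref{canc}.
\end{proof}

We can now prove \eqref{in2}. For $\varrho/2\le|x|\le r$ we have $|x|^{-1}\le C_*\sum r'\eta_{r'}(x)$, with the sum over dyadic $r'\in[\varrho,4r]$. By \eqref{occ}, and by \eqref{B1} for $r'\ge\lambda^{5/4}$, these distances contribute at most $C_*Mr|I|+L^C(\lambda r+1/n)$ to $\int_IN_i(t,r)\,dt$. A partner at distance less than $\varrho/2$ contributes at most $2U\le Cn\varrho^2D_{i,\varrho}$ to the integrand before capture, and at most $a$ to the integral afterwards. Its total contribution is thus at most $C\nu^{30}/n$. Since $1/n\le8\lambda r$ and $\nu^{30}=\lambda^{-3/20}$, we obtain \eqref{in2}.

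\begin{cor}\label{c:scales}
W.o.p., for every set $S$ of positive particles and all $t\le\theta$,
\[
\Big|\frac1n\sum_{i\in S}\int_0^t|b_i|\,\big((\eta_\varrho-\eta_R)*\mu^-\big)(x_i)\,dt'\Big|\le\frac{2|S|}{nL^2}+L^CR .
\]
\end{cor}

\begin{proof}
Write $\eta_\varrho-\eta_R$ as a sum of at most $2L$ kernels $\eta_r-\eta_{2r}$. For each of them, replace $\mu^-$ by $\mu_r^-$ and apply \eqref{canc} on the interval on which $i$ is charged. A given particle is counted in $\mu_r^--\mu^-$ for a time at most $2\Gamma r$. By \eqref{count} for $\mu^+$, the replacement therefore costs at most $C\Gamma\omega(r)$ in total. Finally, $\omega(r)\le CR$ for $\varrho\le r\le R$.
\end{proof}

\subsection{The annihilation rate}\label{s:rate}

Lemma \ref{l:capture} gives the expected number of annihilations. All pairs feel the same uniform pulses, however, so many of them could annihilate at the same moment. The localized pulses in \eqref{xi} exclude this, and this is their only use.

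For $t_0=lH\le\theta$ put $I_l:=(t_0+H,t_0+2H]$. By \eqref{pred}, every pair that is close at $t_0$ satisfies
\begin{equation}\label{Zx}
|x_i-x_j-Z|\le\zeta_1\quad\text{on }I_l,\qquad\text{where }\zeta\le\zeta_1:=L^C\zeta .
\end{equation}

\begin{lem}[No bursts]\label{l:burst}
Conditionally on $\cF_{t_0}$ and w.o.p., at most $nL^C\nu^{-1/2}$ close pairs satisfy $\inf_{I_l}|Z|\le2\zeta_1$.
\end{lem}

\begin{proof}
Let $\overline Y$ be the number of such pairs divided by $n$. Let $(g_q)_{q\in\Z^2}$ be the localized pulses of the $H$-interval $[t_0,t_0+H]$ at the spatial scale $\ell:=\nu^{-1/2}$, and condition on all other pulses.

Suppose that $x_i(t_0)\in\ell(q+[0,1]^2)$. By \eqref{u}, the pulse $g_q$ translates the curve $Z(I_l)$ by $\sigma'g_q$, where $\sigma'\ge cL^{-2}\ell^3H$ because the particles stay in a fixed disc. The $2\zeta_1$-neighbourhood of this curve has area at most $C\zeta_1H$. Hence
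\[
\EE\overline Y\le CL^4\ell^{-6}\zeta_1/H\le L^C\nu^{-1}.
\]
Changing one $g_q$ changes $\overline Y$ by at most $c_q:=\mu^+(t_0)\big(\ell(q+(-1,2)^2)\big)$. By \eqref{B1}, $\sum_qc_q^2\le C\ell^2$. The bounded differences inequality \cite{McD},
\[
\PP(\overline Y\geq\EE\overline Y+p)\le\exp\Big(-2p^2\Big/\sum_qc_q^2\Big),
\]
with $p=L\ell$ completes the proof.
\end{proof}

\begin{prop}\label{p:rate}
For a given set $S$ of positive particles, w.o.p.\ and for all $t\le\theta$,
\[
\Big|\frac1n\#\{i\in S:b_i(t)=0\}-\frac{4\pi}n\sum_{i\in S}\int_0^t|b_i|\,(\eta_\varrho*\mu^-)(x_i)\,dt'\Big|\le L^C\nu^{-1/4}.
\]
\end{prop}

\begin{proof}
Let $\mathcal P_l$ be the set of pairs with $i\in S$ that are close at $t_0=lH$; it is empty if $t_0>\theta$. Define
\[
Y_l:=\frac1n\sum_{\mathcal P_l}\one\{t_*\in I_l\},\qquad
Y_l^+:=\frac{4\pi}{n^2}\sum_{\mathcal P_l}\int_{I_l}\eta_\varrho(Z)\,dt,\qquad
\mathcal E_l:=\frac{L^C|\mathcal P_l|}{\nu n^2H}.
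\]
Define $Y_l^-$ like $Y_l^+$, but keep only the pairs with $t_*>t_0+H$. Lemma \ref{l:capture} gives
\begin{equation}\label{sand}
\EE[Y_l^-\mid\cF_{t_0}]-\mathcal E_l\le\EE[Y_l\mid\cF_{t_0}]\le\EE[Y_l^+\mid\cF_{t_0}]+\mathcal E_l .
\end{equation}
A close pair contributes at least $c/(nH^2)$ to $D_{i,r}$ on $[t_0,t_0+H]$, for a suitable dyadic $r\asymp H$. So \eqref{occ} yields $\sum_l\mathcal E_l\le L^C/\nu$ w.o.p.

Let $I_l\subset[0,\theta]$. We compare $Y_l^\pm$ with
\[
\frac{4\pi}n\sum_{i\in S}\int_{I_l}|b_i|\,(\eta_\varrho*\mu^-)(x_i)\,dt,
\]
to which only pairs in $\mathcal P_l$ contribute. For pairs not captured by time $t_0+2H$, the difference is at most $C|\mathcal P_l|H\zeta_1/(n^2\varrho^3)\le\mathcal E_l$ by \eqref{Zx}. Any other pair contributes at most $CH/(n^2\varrho^2)\le L^C\nu^{-14}/n$ to each quantity, and does so for at most two values of $l$. The differences thus sum to at most $L^C/\nu$. In particular $\sum_lY_l^\pm\le C$ by \eqref{occ}. Also $\sum_lY_l\le C$, since a particle is captured only once.

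We always have $Y_l^\pm\le L^C\nu^{-14}$. By Lemmas \ref{l:drift} and \ref{l:burst}, $Y_l\le b:=L^C\nu^{-1/2}$ w.o.p., conditionally on $\cF_{t_0}$. Truncating $Y_l$ at $b$ therefore has a negligible effect, also on its conditional expectation. The three variables are $\cF_{t_0+2H}$-measurable. We apply \eqref{mart} with $\vartheta=\nu^{-1/4}$ to even and odd $l$ separately. W.o.p., the partial sums of $Y_l$ and $Y_l^\pm$ then differ from those of their conditional expectations by at most $L^C\nu^{-1/4}$. Together with \eqref{sand}, this proves the estimate for captures in complete intervals $I_l$.

It remains to treat the two ends of $[0,t]$. The integral over a time of length $H$ is at most $L^C\nu^{-14}$. At most $n^{1-\gamma}$ particles are captured by time $H$, because all others start at distance at least $d_0\gg H$ from the rest. Captures in an incomplete last interval, and captures that have not yet ended in a collision, have total mass at most $2b$.
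\end{proof}

Since $\theta=T_1$ w.o.p., Proposition \ref{p:rate} and Corollary \ref{c:scales} prove Theorem \ref{t:Pn}(iii). For property (iv), condition (S1) follows from \eqref{count}. For (S2), equal charges are more than $3\delta$ apart. Opposite charges within distance $n^{\beta-1}\le\zeta_1$ at the final time are counted in Lemma \ref{l:burst}, by \eqref{Zx}. This involves at most $nL^C\nu^{-1/2}\le n^{1-\beta}$ particles.

\section{Passing to the limit $n\to\infty$}\label{s:lim}

\begin{thm}[Main theorem]\label{t:main}
Assume {\rm(A)}. Let $F_0\in\cX$, $\e>0$ and $F=F_0+\xi$, and let $\rho^\pm$ be the solution of \eqref{L} given by Lemma \ref{l:pde} below. Almost surely, \eqref{Pn} has a simple solution on $[0,T]$ for all large $n$, and
\[
\sup_{0\le t\le T}\|\mu_n^\pm(t)-\rho^\pm(t)\|_{BL}\to0 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{l:pde} we may enlarge $M_0$ so that $M_0\ge8\pi(\|\rho^\pm(t)\|_\infty+1)$ for all $t\le T+1$ and all values of the pulses. Take $M$ and $T_1$ from Theorem \ref{t:Pn}. Let $R_k$ be the largest dyadic number not exceeding $n^{-100^{-k}}$, and set
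\[
\Delta_k(t):=\max_\pm\|\eta_{R_k}*\mu^\pm(t)-\rho^\pm(t)\|_\infty .
\]
Call a time $t^\circ$ \emph{good} if the following holds. For all large $n$ a simple solution exists up to $t^\circ$ and stays in a fixed disc; its state at $t^\circ$ is $(\gamma,M_0)$-separated for some $\gamma>0$ independent of $n$; and
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{t\le t^\circ}\Delta_k(t)=0 .
\]
By (A), time $0$ is good. We show that, almost surely, $t^\circ+T_1$ is good whenever a multiple $t^\circ\le T$ of $T_1$ is good. This proves the theorem, since $\|\mu^\pm-\rho^\pm\|_{BL}\le R_k+C\Delta_k$.

Apply Theorem \ref{t:Pn} at these times, for rational $\gamma$, for discs of integer radius and for $\alpha=100^{-k}$, on the event that its hypotheses hold. As sets $S$ we take the particles of one sign that lie, at time $t^\circ$, in a square $Q$ of the grid of side $R_k^{1/4}$. At most $n$ of these sets are non-empty. By the Borel--Cantelli lemma, almost surely and for each choice of the parameters, the hypotheses imply the conclusions for all large $n$. We fix such a realization.

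\medskip\noindent\emph{From one scale to the next.}
Let $t^\circ$ be good, let $k$ be large, and write $R=R_k$. For $t\in[t^\circ,t^\circ+T_1]$ put
\[
\Sigma(t):=\Delta_k(t^\circ)+\int_{t^\circ}^t\Delta_k\,dt' .
\]
In the rest of the proof, $C$ and $O(\Sigma)$ are uniform in $k$, and $o(1)$ refers to $n\to\infty$ at fixed $k$, uniformly in space and time. Property (i) gives $\Delta_k\le C$.

Let $X$ and $X_R$ be the flows of $v$ and $v_R:=F+K_R*\kappa$ starting at time $t^\circ$. All densities have bounded support, so
\[
|v_R-v|+|\dv(v_R-v)|\le C\Delta_k .
\]
Since $v$ and $\dv v$ are Lipschitz in space, Gronwall's lemma and Liouville's formula give
\begin{equation}\label{flows}
|X_R-X|+|\det\nabla X_R-\det\nabla X|\le C\Sigma,\qquad\det\nabla X_R\ge e^{-1}.
\end{equation}
By \eqref{field}, $\exp(T_1\|\nabla v_R\|_\infty)\le R^{-1/8}$. By (ii), a positive particle that starts in $Q$ therefore stays within distance $R^{1/9}$ of $X_R(t,y)$, for every $y\in Q$, as long as it is charged. At its position,
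\[
\eta_R*\mu^-=\rho^-(t,X(t,y))+O\big(\Delta_k(t)+\Sigma(t)\big)+o(1).
\]

Let $m_Q(t)$ be the mass of the positive particles from $Q$ that are still charged, divided by $|Q|=R^{1/2}$. By (i), the mass within distance $R$ of $\partial Q$ is $o(|Q|)$. Hence $m_Q(t^\circ)=\rho^+(t^\circ,y)+O(\Delta_k(t^\circ))+o(1)$. The error in (iii) is also $o(|Q|)$. Gronwall's lemma applied to (iii) thus yields
\[
m_Q(t)=\rho^+(t^\circ,y)\exp\Big(-4\pi\int_{t^\circ}^t\rho^-(t',X(t',y))\,dt'\Big)+O(\Sigma)+o(1).
\]
By \eqref{L}, the main term equals $\rho^+(t,X)\det\nabla X$. By \eqref{flows}, we may replace $X$ by $X_R$ in this expression.

Let $R'=R_{k+1}\asymp R^{1/100}$, and let $Q(y)$ be the square containing $y$. Since $R^{1/9}R'^{-3}\to0$,
\begin{align*}
(\eta_{R'}*\mu^+)(x)&=\int\eta_{R'}\big(x-X_R(t,y)\big)\,m_{Q(y)}(t)\,dy+o(1)\\
&=(\eta_{R'}*\rho^+)(x)+O(\Sigma)+o(1),
\end{align*}
where the second line follows by a change of variables. The negative particles are treated in the same way. We conclude that
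\begin{equation}\label{iter}
\Delta_{k+1}(t)\le C\Delta_k(t^\circ)+C\int_{t^\circ}^t\Delta_k\,dt'+o(1).
\end{equation}

\medskip\noindent\emph{Closing the induction.}
Let $\overline\Delta(t):=\limsup_k\limsup_n\sup_{[t^\circ,t]}\Delta_k$. This function is bounded. By \eqref{iter} and Fatou's lemma, $\overline\Delta(t)\le C\int_{t^\circ}^t\overline\Delta$, and so $\overline\Delta=0$.

In particular there is $k$ with $\Delta_k(t^\circ+T_1)\le1$ for all large $n$. By the choice of $M_0$, at that time $(\mu^++\mu^-)(B_r(y))\le M_0r^2$ for $r\ge R_k$. For $r<R_k$ we use (iv) and $2Mr^2\le2MR_kr$. The state at time $t^\circ+T_1$ is therefore $(\gamma',M_0)$-separated for every $\gamma'<\min\{\beta,100^{-k}\}$. The particles stay in a fixed disc by (ii). Hence $t^\circ+T_1$ is good.
\end{proof}

\begin{lem}\label{l:pde}
Let $F\in\cX$, and let $\rho_\circ^\pm\ge0$ be Lipschitz with compact support. Then \eqref{L} has a unique Lipschitz solution with compact support. It is non-negative, its field $v$ is Lipschitz in space, and
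\[
\|\rho^\pm(t)\|_\infty\le e^{t\|\dv F\|_\infty}\|\rho_\circ^\pm\|_\infty .
\]
It depends continuously, in the supremum norm, on $F\in\cX$.
\end{lem}

\begin{proof}
Since $\dv K=2\pi\delta_0$, the system reads
\[
\partial_t\rho^\pm\pm v\cdot\nabla\rho^\pm=\big(\mp\dv F-2\pi(\rho^++\rho^-)\big)\rho^\pm .
\]
Start from $\rho_0=\rho_\circ$, and define $\rho_{m+1}$ by the linear equation in which $v$ and the factor in parentheses are computed from $\rho_m$. By the method of characteristics, the iterates are non-negative, satisfy the stated bound, and have uniformly bounded supports.

Let $p_m:=e+\max_\pm\|\nabla\rho_m^\pm\|_\infty$. Splitting the singular integral at radius $1/p_m$ gives $\|\nabla v_m\|_\infty\le C\log p_m$. Hence $\dot p_{m+1}\le Cp_{m+1}\log p_m+Cp_m$ in integrated form, and all $p_m$ are bounded by the solution of $\dot p=2Cp\log p$. It follows that
\[
\|\rho_{m+1}-\rho_m\|_\infty(t)\le C\int_0^t\|\rho_m-\rho_{m-1}\|_\infty\,dt' ,
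\]
so the iterates converge to a Lipschitz solution. The same difference estimate gives uniqueness and continuous dependence on $F$.
\end{proof}

\begin{rem}\label{r:iid}
Let $(x_i,b_i)_{i\ge1}$ be independent, with law given by compactly supported Lipschitz densities $\rho_\circ^\pm$ of total mass one. The probability that some disc of radius $r$ contains $k\ge3$ of the first $n$ particles is at most $n(Cnr^2/k)^{k-1}$. A violation of (S1) by $k$ particles requires $nr^2/k\le\min\{kn^{2\gamma-1},1/M_0\}$. For $\gamma=\frac18$ and large $M_0$, (S1) thus fails with probability $O(n^{-1/2})$, and so does (S2) by Markov's inequality. Apply the Borel--Cantelli lemma along $n=2^m$, then halve $\gamma$ and double $M_0$. Together with the usual polynomial rate for empirical measures, this shows that (A) holds almost surely.
\end{rem}

\section{Exceptional loads}\label{s:exc}

\begin{prop}\label{p:rings}
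Let $\rho_\circ^+=\rho_\circ^-=\rho_\circ$ be radial and Lipschitz, of mass $\frac12$, and supported in $\{1\le|x|\le2\}$. There are initial data satisfying {\rm(A)} such that, for $F=0$ and all large $n$, the solution of \eqref{Pn} exists on $[0,T]$ and has no collisions. It therefore does not converge to the solution $\rho^\pm=\rho_\circ/(1+4\pi t\rho_\circ)$ of \eqref{L}.
\end{prop}

\begin{proof}
Let $N=\lfloor\sqrt{n/2}\rfloor$. For $k=1,\dots,N$, let $r_k$ be the smallest radius with $\int_{B_{r_k}}\rho_\circ=k/(2N)$. Place the charge $(-1)^l$ at $r_ke^{\mathrm i\pi l/N}$ for $l=1,\dots,2N$, and let the remaining particles be neutral. The charged particles are at least $cn^{-1/2}$ apart, and (A) holds.

By symmetry each ring remains a regular polygon with fixed angles. We sum the forces by means of $\sum_{w^N=1}(z-w)^{-1}=Nz^{N-1}/(z^N-1)$. In the variables $y_k=N\log r_k$ this gives
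\[
\dot y_k=\frac{N^2}{nr_k^2}\Big(\sum_{l\ne k}\frac1{\sinh(y_k-y_l)}-\frac1{2N}\Big).
\]
The right-hand side increases in each $y_l$ with $l\ne k$, so the comparison principle for cooperative systems applies. Initially $y_{k+1}-y_k\ge c$. For $C$ large and all large $N$, the functions
\[
y_1(0)+c(k-1)-Ct\qquad\text{and}\qquad y_N(0)-c(N-k)+Ct
\]
are a subsolution and a supersolution on $[0,T]$. Hence all radii stay in $[\frac12,3]$. The rings do not meet, because the energy
\[
\sum_{k<l}\log\coth\frac{y_l-y_k}2+\frac1{2N}\sum_ky_k
\]
is non-increasing. So there are no collisions and the total mass is constant, whereas the solution of \eqref{L} loses mass.
\end{proof}

\begin{cor}\label{c:stable}
Assume {\rm(A)} and let $F_0\in\cX$. There are $F_n\to F_0$ in $\cX$ such that, for large $n$, \eqref{Pn} with load $F_n$ has a simple solution on $[0,T]$, and its empirical measures converge uniformly in time to the solution of \eqref{L} with load $F_0$.
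\end{cor}

\begin{proof}
For each $m$, Theorem \ref{t:main} with $\e=1/m$ provides a load within distance $C/m$ of $F_0$ for which convergence holds. Let $m=m(n)$ tend to infinity slowly enough, and use the continuous dependence in Lemma \ref{l:pde}.
\end{proof}

\end{document}
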